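# A short proof of Bleak's classification of solvable groups of piecewise linear homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleak classified the solvable groups of piecewise linear homeomorphisms of the interval as the subgroups of certain iterated wreath products. We give a short, self-contained proof of the full theorem, including the sharp dependence on derived length and the version for the generalized Thompson groups. Bleak's geometric classification, on which his proof rests, is not used. We recover it as a by-product.

## 1. Introduction

For a bounded open interval $J$, let $\mathrm{PL}(J)$ be the group of increasing piecewise affine homeomorphisms of $J$ with finitely many breakpoints. Maps act on the left. Put $I=(0,1)$. For an integer $r\ge2$, the generalized Thompson group $F_r\le \mathrm{PL}(I)$ consists of the maps whose slopes are powers of $r$ and whose breakpoints lie in $\mathbb Z[1/r]$.

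Write $G'$ for the derived subgroup of $G$ and $\operatorname{dl}G$ for its derived length, with $\operatorname{dl}1=0$. The restricted wreath product $B\wr\mathbb Z$ is $(\bigoplus_{\mathbb Z}B)\rtimes\mathbb Z$, where $\mathbb Z$ shifts the summands. Define
$$G_0=1,\qquad G_n=\bigoplus_{\mathbb Z}\,(G_{n-1}\wr\mathbb Z).$$

Let $\mathscr R$ be the smallest nonempty, isomorphism-closed class of groups that is closed under

- taking subgroups,
- the operation $B\mapsto B\wr\mathbb Z$, and
- countable direct sums of groups of bounded derived length.

**Theorem** (Bleak [1]).

**(A)** *Every subgroup of $\mathrm{PL}(I)$ of derived length at most $n$ embeds in $G_n$. In particular, it is countable.*

**(B)** *For any group $H$ and any $r\ge2$, the following are equivalent:*

1. *$H$ is isomorphic to a solvable subgroup of $\mathrm{PL}(I)$;*
2. *$H$ embeds in some $G_n$;*
3. *$H\in\mathscr R$;*
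4. *$H$ is isomorphic to a solvable subgroup of $F_r$.*

This comprises statements 1.1–1.5 of the arXiv version of [1]. No group is assumed to be finitely generated.

### Previous work

Navas [9] showed that a finitely generated solvable subgroup of $\mathrm{PL}(I)$ with connected support is a semidirect product of a particular form with $\mathbb Z$; see the account in [1, §1].

Bleak's proof of the full theorem starts from his geometric classification [2], which equates derived length with the maximal height of a tower of nested supporting intervals. It then constructs "controllers" for "balanced" groups, drawing on Brin's work on the ubiquity of $F_2$ [5] and on the Brin–Squier theory of roots and centralizers [7]. Next it enlarges the group to its "split group" and shows, by a rewriting algorithm, that the derived length is unchanged. Finally it normalizes a generating set of the split group.

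Later papers such as [3, 4, 8, 10] use Bleak's results as input. I know of no other proof of the full theorem.

### What is new

The contribution is the proof, which uses none of this machinery. Two short arguments take its place.

- The kernel of the slope homomorphism at an endpoint satisfies every law of $G'$. This makes the derived length drop. Applied a second time, it also gives the kernel a fixed point (Steps 1 and 2 below).
- The group of slopes at that endpoint is cyclic. This follows from the pigeonhole principle and the fact that affine maps preserve ratios of lengths (Step 3). Abelian groups need no separate treatment.

The wreath product can then be read off from the action of the original group.

The underlying devices are classical. Forming a commutator with an element that displaces supports goes back at least to Higman, and displacement of supports is central in [6]. Comparing the two ends of an interval by iterating one map is the idea behind the Mather invariant, whose piecewise linear analogue underlies [7]. Step 4 is the usual embedding of an imprimitive permutation group in a wreath product. The construction of wreath products inside $F_r$ is the standard one, as in [1].

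## 2. Two elementary facts

Let $J=(a,b)$ and $G\le\mathrm{PL}(J)$. A *fixed point of $G$* is a point of the open interval $J$ fixed by every element of $G$. The *support* of $G$ is the open set of all other points of $J$. Each component of the support is $G$-invariant.

**(F1)** *If $G$ has no fixed point, then every orbit has infimum $a$ and supremum $b$.*

Indeed, an infimum or supremum lying in $J$ would be a fixed point of $G$.

**(F2)** *Suppose that $G$ preserves each of a family of disjoint open intervals $J_i\subseteq J$ and fixes all points outside them. Then restriction embeds $G$ in the countable direct sum $\bigoplus_i G|_{J_i}$.*

Indeed, an element with no breakpoint in $J_i$ restricts to an increasing affine bijection of $J_i$, which is the identity. So each element acts nontrivially on only finitely many $J_i$.

## 3. The inductive step

**Proposition.** *Let $G\le\mathrm{PL}(J)$ be solvable and have no fixed point. Then $G$ embeds in $B\wr\mathbb Z$, where $B\le\mathrm{PL}(D)$ for some open interval $D\subset J$ and $\operatorname{dl}B<\operatorname{dl}G$.*

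**Proof.** Write $J=(a,b)$, and let $\lambda(g)$ be the slope of $g$ near $a$. Then $\lambda\colon G\to\mathbb R_{>0}$ is a homomorphism. Its kernel $N$ consists of the elements that are the identity near $a$.

### Step 1. $\operatorname{dl}N<\operatorname{dl}G$.

Since $G$ is solvable and nontrivial, $\operatorname{dl}G'<\operatorname{dl}G$. A bound on derived length is expressed by a law, so it suffices to show that every law $w$ of $G'$ holds in $N$.

Let $h_1,\dots,h_s\in N$ and $y\in J$. Choose $c\in J$ such that all the $h_i$ are the identity on $(a,c)$. Apply the word $w(h_1,\dots,h_s)$ to $y$ one letter at a time, and let $Y$ be the finite set of points visited, including $y$.

By (F1), there is $g\in G$ with $gc>\max Y$. Each $gh_i^{-1}g^{-1}$ is the identity on $(a,gc)$, so the commutator
$$\tilde h_i=h_i\,gh_i^{-1}g^{-1}\in G'$$
agrees with $h_i$ on $Y$. Consecutive points $u,v\in Y$ of our path satisfy $h_iu=v$ or $h_iv=u$, according to the letter applied. The path is therefore unchanged when each $h_i$ is replaced by $\tilde h_i$. Hence
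$$w(h_1,\dots,h_s)\,y=w(\tilde h_1,\dots,\tilde h_s)\,y=y .$$
As $y$ and the $h_i$ were arbitrary, $w$ is a law of $N$.

### Step 2. The fixed points of $N$.

The group $N$ has a fixed point. Otherwise Step 1 would apply to $N$ in place of $G$. The kernel of $\lambda|_N$ is $N$ itself, so this would give $\operatorname{dl}N<\operatorname{dl}N$.

Let $X\neq\emptyset$ be the set of fixed points of $N$. It is closed in $J$, and it is $G$-invariant because $N$ is normal. The action on $X$ factors through the abelian group $G/N$, so
$$fgy=gfy\qquad(f,g\in G,\ y\in X).\tag{1}$$

Let $\lambda(g)>1$ and $y\in X$. By (F1), there is $f\in G$ with $fy$ so close to $a$ that $gfy>fy$. By (1), $fgy>fy$. Thus
$$gy>y\qquad(\lambda(g)>1,\ y\in X).\tag{2}$$
Moreover,
$$\lim_{k\to-\infty}g^ky=a,\qquad \lim_{k\to+\infty}g^ky=b\qquad(\lambda(g)>1,\ y\in X),\tag{3}$$
because a limit lying in $J$ would be a point of $X$ fixed by $g$, contrary to (2).

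Fix a point $x\in X$ for the rest of the proof.

### Step 3. The group $\lambda(G)$ is infinite cyclic.

By Step 1, $N\ne G$. Choose $t\in G$ with $\lambda(t)>1$, and let $m$ be the number of breakpoints of $t$.

Suppose that $\lambda(G)$ is not cyclic. Then it is dense in $\mathbb R_{>0}$, so some $g\in G$ satisfies $1<\lambda(g)^{2m+2}<\lambda(t)$. Applying (2) to $g$ and to $tg^{-(2m+2)}$ gives
$$x<gx<g^2x<\dots<g^{2m+2}x<tx .$$

For $0\le i\le m$, put $U_i=(g^{2i}x,\,g^{2i+2}x)$. These are disjoint subintervals of $(x,tx)$. Hence the $m+1$ sets $\bigcup_{k\in\mathbb Z}t^kU_i$ are pairwise disjoint, and one of them contains no breakpoint of $t$.

For this $i$, the map $t$ sends $t^kU_i$ affinely onto $t^{k+1}U_i$ for every $k\in\mathbb Z$. So every power of $t$ is affine on $\overline{U_i}=[z,g^2z]$, where $z=g^{2i}x\in X$.

Put $z_k=t^kz$. By (1), $t^k$ sends the points $z,\ gz,\ g^2z$ to $z_k,\ gz_k,\ g^2z_k$. Affine maps preserve ratios of lengths, so the number
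$$\rho=\frac{g(gz_k)-g(z_k)}{gz_k-z_k}$$
does not depend on $k$. It is a difference quotient of $g$, and (3) lets us evaluate it at either end of $J$.

- For $k\ll0$, both $z_k$ and $gz_k$ lie in the first affine piece of $g$. Hence $\rho=\lambda(g)>1$.
- For $k\gg0$, both lie in the last affine piece of $g$, which therefore has slope $\rho$. Thus $b-gz_k=\rho\,(b-z_k)$. Since $gz_k>z_k$ by (2), we get $\rho<1$.

This contradiction proves Step 3.

### Step 4. The wreath product.

Now choose $t$ so that $\lambda(t)>1$ generates $\lambda(G)$. Then $G=N\rtimes\langle t\rangle$.

Put $D=(x,tx)$. By (3), the points $t^kx$ cut $J$ into the intervals $t^kD$, $k\in\mathbb Z$. The group $N$ fixes these points, so it preserves each of these intervals. Let $B=N|_D\le\mathrm{PL}(D)$. By Step 1,
$$\operatorname{dl}B\le\operatorname{dl}N<\operatorname{dl}G.$$

By (F2) and the normality of $N$, the formula
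$$\varphi(h)=\big((t^{-k}ht^k)|_D\big)_{k\in\mathbb Z}$$
defines an embedding $\varphi\colon N\to\bigoplus_{\mathbb Z}B$. It turns conjugation by $t$ into the shift, since $\varphi(tht^{-1})_k=\varphi(h)_{k-1}$. Therefore $ht^j\mapsto(\varphi(h),j)$ embeds $G$ in $B\wr\mathbb Z$. ∎

## 4. Proof of the Theorem

**Part (A).** We use induction on $n$, for all bounded open intervals $J$ at once. The case $n=0$ is trivial.

Let $n\ge1$ and let $G\le\mathrm{PL}(J)$ have derived length at most $n$. Let the $J_i$ be the components of its support. Each $G|_{J_i}$ has no fixed point, so by the Proposition it embeds in $B_i\wr\mathbb Z$, where $B_i\le\mathrm{PL}(D_i)$ and $\operatorname{dl}B_i\le n-1$. By induction, $B_i$ embeds in $G_{n-1}$. Now (F2) gives
$$G\hookrightarrow\bigoplus_iG|_{J_i}\hookrightarrow\bigoplus_i\,(G_{n-1}\wr\mathbb Z)\hookrightarrow G_n .$$

**Part (B).** The implication 1 ⇒ 2 follows from (A), and 4 ⇒ 1 is trivial.

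For 2 ⇒ 3, note that $\mathscr R$ is nonempty and closed under subgroups, so it contains $G_0$. Since $\operatorname{dl}(G_{n-1}\wr\mathbb Z)\le n$, it contains every $G_n$ by induction. It therefore contains their subgroups.

For 3 ⇒ 4, the three operations defining $\mathscr R$ preserve solvability. It remains to show that they preserve embeddability in $F_r$. This is clear for subgroups.

Let $t\in F_r$ have slopes $r,\ 1,\ 1/r$ on the intervals $(0,r^{-2})$, $(r^{-2},1-r^{-1})$, $(1-r^{-1},1)$. Put $D=(r^{-2},2r^{-2})$. Since $t(r^{-2})=r^{-1}\ge2r^{-2}$, the intervals $t^kD$, $k\in\mathbb Z$, are pairwise disjoint.

Given $H\le F_r$, conjugate it by the map $y\mapsto(1+y)/r^2$ from $I$ onto $D$, and extend by the identity. This gives a copy $H^*\le F_r$ of $H$ supported in $D$.

For any subgroups $H_k\le F_r$, $k\in\mathbb Z$, the groups $t^kH_k^*t^{-k}$ have disjoint supports. They therefore generate a copy of $\bigoplus_kH_k$ in $F_r$.

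If every $H_k$ equals $H$, conjugation by $t$ shifts these summands. No nonzero power of $t$ lies in their sum, since no such power preserves $D$. Hence $\langle H^*,t\rangle\cong H\wr\mathbb Z$. ∎

## 5. A by-product: the geometric classification

This section is not needed for the Theorem. It shows that Steps 1 and 2 also lead quickly to the main result of [2].

A *bump* of an element $g$ is a component of $\{y:gy\ne y\}$. A bump of a group is a bump of one of its elements. The *depth* $d(G)$ is the supremum of the lengths $k$ of chains $A_1\supsetneq\dots\supsetneq A_k$ of bumps of $G$. Thus $d(G)=0$ exactly when $G=1$. Put $\operatorname{dl}G=\infty$ if $G$ is not solvable.

**Corollary** (Bleak [2]). *Every $G\le\mathrm{PL}(J)$ satisfies $d(G)=\operatorname{dl}G$.*

**Proof.** We first prove $d(G)\le\operatorname{dl}G$ for solvable $G$, by induction on the derived length. A chain of bumps lies in one component of the support. Restricting to that component, we may assume that $G$ has no fixed point.

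Let $N$ be as in Section 3. By (3), applied to $g$ or $g^{-1}$, an element $g\notin N$ has $J$ as its only bump. So every bump of $G$ other than $J$ is a bump of $N$. Step 1 and induction give
$$d(G)\le d(N)+1\le\operatorname{dl}N+1\le\operatorname{dl}G.$$

For the reverse inequality, it suffices to show that $0<d(G)<\infty$ implies $d(G')<d(G)$. This follows if every bump $A$ of an element $h\in G'$ lies strictly inside a bump of $G$.

Choose a finitely generated $H\le G$ with $h\in H'$. Let $K=(p,q)$ be the component of the support of $H$ that contains $A$. Since $h\in H'$, it is the identity just to the right of $p$. So $A\subsetneq K$.

As $H$ has no fixed point in $K$, one of its finitely many generators, say $s$, has slope different from $1$ just to the right of $p$. Then $s$ has a bump $(p,v)\subseteq K$.

If $v<q$, some $f\in H$ satisfies $fv<v$. The bumps $(p,f^jv)$ of the conjugates $f^jsf^{-j}$, $j\ge0$, then form an infinite chain, contrary to $d(G)<\infty$. Hence $v=q$, and $K$ is a bump of $G$. ∎
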